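\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ldim}{\underline{\dim}\,}
\newcommand{\udim}{\overline{\dim}\,}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[Fractal and smooth local minimizers]{Fractal and smooth local minimizers for infinitesimal-concave interaction potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

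\begin{document}

\begin{abstract}
Carrillo and Shu perturbed a Riesz repulsion of order $\alpha$ by Gaussians at the scales $\lambda^k$, and showed that the local minimizers of the resulting interaction energy are almost fractal: the support has no isolated points and the superlevel sets have empty interior. We prove, in their whole parameter range, that every local minimizer is a singular measure whose Hausdorff dimension lies between $d+2-\alpha-C/\ln(1/\lambda)$ and $d-c/\ln(1/\lambda)$. For $\alpha<3$ the dimension is not an integer. In every space dimension we find parameters for which all local minimizers are supported on Cantor sets. For $\alpha>4$ fractal behavior can fail: below a sharp threshold for the size of the perturbation, the unique global minimizer is the uniform measure on a sphere. The upper bound on the dimension holds for a general class of uniformly concave potentials, and it is false without the uniformity.
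\end{abstract}

\maketitle

{\footnotesize Keywords: Energy minimization, aggregation equation, Hausdorff dimension, Cantor sets, spherical shells}

\section{Introduction}

A large group of agents which repel each other at short distances and attract each other at long distances is often described by the aggregation equation $\partial_t\rho=\nabla\cdot(\rho\,\nabla W*\rho)$. This is the Wasserstein gradient flow of the interaction energy
\begin{equation}
E[\rho]=\frac12\int_{\R^d}\int_{\R^d}W(x-y)\rd\rho(x)\rd\rho(y).
\end{equation}
The configurations that resist small displacements of the agents are the local minimizers of $E$ for the infinite Wasserstein distance $d_\infty$. They may fill a region, or concentrate on surfaces, curves or points. One would like to read their dimension from the potential $W$.

Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} proved, under some technical assumptions, that the dimension is at least $\beta$ if $-\Delta W\gtrsim|x|^{-\beta}$ near the origin, $0<\beta<d$. They did not observe a non-integer dimension in their simulations. Mild repulsion gives discrete supports \cite{CFP}, while Newtonian or stronger repulsion gives bounded densities \cite{CDM}. For several power-law potentials the global minimizer is known to live on a ball or on a sphere \cite{CS,DLM,FM}. These identifications rely on convexity of $E$ along linear interpolations, a method extended in \cite{Shu} to potentials which are convex only on a large ball. For related results with a constraint, see \cite{BGMPV} on spheres and \cite{KM} on polytopes.

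Carrillo and Shu \cite{CS} considered the opposite situation. They call $W$ \emph{infinitesimal-concave} if there are bounded mean-zero functions of arbitrarily small support with negative energy. For such $W$, no superlevel set of a local minimizer has an interior point \cite[Theorem 7.1]{CS}; an application to anisotropic kernels is in \cite{CS2}. Their repulsive-attractive examples are
\begin{equation}\label{WG}
W(x)=R(x)+\frac{|x|^2}{2}-c_W\sum_{k=1}^\infty\lambda^{(\alpha-d)k}\exp\Big(-\frac{|x|^2}{2\lambda^{2k}}\Big),\qquad 2\le\alpha<d+2,
\end{equation}
where $R$ is the Riesz kernel with Fourier transform $|\xi|^{-\alpha}$. If $c_W$ lies in an explicit interval $(\kappa_d,\kappa_*)$ and $\lambda$ is small, then every compactly supported local minimizer is \emph{almost fractal}: its support has no isolated points and its superlevel sets have empty interior \cite[Corollary 8.4]{CS}. Their simulations suggest a truly fractal structure. However, the theorem allows a density on a Cantor set of positive measure, and it also allows the surface measure of a sphere. The purpose of this work is to find out when the local minimizers really are fractal.

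Sections 3 and 4 deal with general potentials. Theorem \ref{thm_qual} shows that infinitesimal concavity makes the support nowhere dense if $W$ is continuous, but that it does not exclude an absolutely continuous part. We therefore introduce a scale-invariant version of concavity. Theorem \ref{thm_unif} shows that it forces every local minimizer to be singular, and that it gives a quantitative drop of the dimension when it holds along a geometric sequence of scales. The potential may be unbounded at the origin, and there is a corresponding statement on submanifolds of each dimension.

Our main result, Theorem \ref{thm_main} in Section 5, concerns \eqref{WG}. In the whole parameter range of \cite[Corollary 8.4]{CS}, every local minimizer is singular, and its lower and upper Hausdorff dimensions satisfy
\begin{equation}\label{dims}
d+2-\alpha-\frac{C}{\ln(1/\lambda)}\le\ldim\rho\le\udim\rho\le d-\frac{c}{\ln(1/\lambda)}.
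\end{equation}
Thus the dimension lies strictly between $d-1$ and $d$ when $\alpha<3$, which covers all admissible parameters in one dimension. For $\alpha=2$ the two bounds have the same order. For $\alpha\le3$ no local minimizer has a rectifiable part, and in every dimension there are parameters for which all supports are Cantor sets. The lower bound in \eqref{dims} adapts the mean value argument of \cite{BCLR}, whose theorem does not apply because $\Delta W$ need not be negative near the origin. Replacing the Gaussian by a smoothed step gives the same conclusions in wider ranges, see Corollary \ref{cor_step}.

One might now expect all local minimizers of \eqref{WG} to be fractal. Section 6 disproves this. For $\alpha>4$ there is an explicit $\kappa_{d-1}>\kappa_d$ such that, if $c_W<\min\{\kappa_{d-1},\kappa_*\}$, the unique global minimizer is the uniform measure on a sphere, although the energy is not convex at any scale when $c_W>\kappa_d$. The threshold $\kappa_{d-1}$ is sharp, see Theorem \ref{thm_sphere}.

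Some questions remain open. We do not decide whether the dimension is always a non-integer when $3\le\alpha\le4$, or when $\alpha>4$ and $c_W\ge\kappa_{d-1}$. For $\alpha\le d$ our upper bounds concern the measure $\rho$, and not its closed support.

\section{Preliminaries}

All potentials $W:\R^d\to(-\infty,\infty]$ are even, lower semicontinuous, locally integrable and bounded below. A probability measure $\rho$ is a \emph{local minimizer} if $E[\rho]<\infty$ and there is $\epsilon_0>0$ such that $E[\rho']\ge E[\rho]$ whenever $d_\infty(\rho,\rho')<\epsilon_0$. We write $V=W*\rho$. For $W$ tending to infinity at infinity, global minimizers exist \cite{SST}.

For a kernel $K$ and a signed measure $\mu$ we put
\[
K[\mu]=\iint K(x-y)\rd\mu(x)\rd\mu(y).
\]
We identify $\R^n$ with $\R^n\times\{0\}\subseteq\R^d$, and a function on $\R^n$ with the measure having that density. Radial functions are also regarded as functions of $r=|x|$. Balls are closed, $\langle x\rangle=1+|x|$, and $G_t(x)=e^{-|x|^2/2t^2}$. Notice that $G_t[\mu]>0$ for $\mu\neq0$.

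The lower and upper Hausdorff dimensions of a finite measure are
\[
\ldim\rho=\inf\{\dim_HA:\rho(A)>0\},\qquad\udim\rho=\inf\{\dim_HA:\rho(\R^d\setminus A)=0\}.
\]
A nonzero finite measure $\nu$ is \emph{$s$-Frostman} if $\nu(B(x,r))\le Cr^s$ for all $x$ and $r$. We use three standard facts \cite[Chapters 6 and 8]{Mat}. An $s$-Frostman measure has lower dimension at least $s$. If $\udim\rho>s$, then some restriction of $\rho$ is $s$-Frostman. A Borel set of dimension greater than $s$ contains the support of an $s$-Frostman measure.

We say that $\rho$ has \emph{no $n$-rectifiable part} if $\rho$ and $\cH^n|_M$ are mutually singular for every $n$-dimensional $C^1$ submanifold $M$. For $n=d$ this means that $\rho$ is singular. If it holds for all $0\le n\le d$, then $\rho$ has \emph{no rectifiable part}. A \emph{Cantor set} is a nonempty, compact, totally disconnected set without isolated points.

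The following conditions are versions of the second variation in \cite[Section 2]{CFP} and the first variation in \cite[Proposition 1]{BCLR}.

\begin{lemma}\label{lem_var}
Let $\rho$ be a local minimizer.
\begin{enumerate}
\item If $\int\rd\mu=0$, $\diam\supp\mu<\epsilon_0$ and $|\mu|\le C\rho$ for some $C$, then $W[\mu]\ge0$. If $W$ is finite and continuous, the last condition can be replaced by $\supp\mu\subseteq\supp\rho$.
\item Assume that $\rho$ has a finite second moment and $W(x)\le C|x|^2$ for large $|x|$. If $\phi$ is a bounded probability density supported in $\{|z|<\epsilon_0\}$, then $V(x)\le\int V(x+z)\phi(z)\rd z$ for $\rho$-a.e.\ $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For small $t$ both $\rho\pm t\mu$ are competitors, and their energies add up to $2E[\rho]+t^2W[\mu]$. For continuous $W$, apply this to $\int\rho(B(x,\delta))^{-1}\rho|_{B(x,\delta)}\rd\mu(x)$ and let $\delta\to0$.

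(ii) For a bounded Borel set $A$ and $0<t<1$, the measure $\rho+t(\rho|_A*\phi-\rho|_A)$ is a competitor of finite energy. The derivative of its energy at $t=0$ is $\int_A\big(\int V(x+z)\phi(z)\rd z-V(x)\big)\rd\rho(x)$, which must be nonnegative.
\end{proof}

\section{Infinitesimal concavity and nowhere dense supports}

We first determine what can be expected from infinitesimal concavity alone.

\begin{theorem}\label{thm_qual}
If $W$ is finite, continuous and infinitesimal-concave, then the support of every local minimizer is nowhere dense. On the other hand, there is such a potential on $\R$ which has a local minimizer with a nonzero absolutely continuous part.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{lem_var}(i), since any ball contains the support of a mean-zero function with negative energy and arbitrarily small support. We turn to the example.

{\bf STEP 1}: An infinitesimal-concave kernel which is positive semidefinite on a set of positive measure.
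Let $I_k\subseteq\R/\mathbb Z$ be an open arc of length $2^{-k-1}$, $k\ge1$. The functions $e^{\pm2\pi ix}$ are linearly independent on $I_k$. Hence we may modify $e^{-2\pi ix}$ inside $I_k$ to get a smooth function orthogonal to both of them. Integrating this function against a real measure $\mu$ which does not charge $I_k$, and using the Cauchy--Schwarz inequality, gives
\[
|\hat\mu(1)|^2\le C_k\sum_{m\ne\pm1}\frac{|\hat\mu(m)|^2}{1+m^2}.
\]
Let $K_k$ be the positive multiple of $\sum_{m\ne\pm1}(1+m^2)^{-1}e^{2\pi imx}-C_k^{-1}\cos2\pi x$ with supremum norm $1$. Then $K_k[\mu]\ge0$ for these $\mu$. For $f=\chi_{[0,1]}\cos2\pi x$ we have $K_k[f]=-\eta_k$ with $0<\eta_k\le1$.

Put $\tau_1=1$ and $\tau_{k+1}=\tau_k\eta_k/4$, so that $\sum_{j>k}\tau_j\le\tau_k\eta_k/3$. By continuity we can choose integers $N_1<N_2<\cdots$ such that the mean-zero functions $f_k=N_kf(N_k\cdot)$ satisfy $\sum_{j<k}\tau_jK_j(N_j\cdot)[f_k]\le\tau_k\eta_k/3$. Then $K=\sum_k\tau_kK_k(N_k\cdot)$ is even, bounded and uniformly continuous, and $K[f_k]\le-\tau_k\eta_k/3<0$. The compact set
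\[
S=\{x\in[0,1]:N_kx\notin I_k \pmod 1\text{ for all }k\}
\]
has measure at least $1/2$, and $K[\mu]\ge0$ for all $\mu$ supported on $S$.

{\bf STEP 2}: An external field.
Let $\omega$ be the modulus of continuity of $K$, which is subadditive. Define $\nu=\chi_S/|S|$ and
\[
F=-K*\nu+2\omega(\dist(\cdot,S)),\qquad J(\sigma)=\tfrac12K[\sigma]+\int F\rd\sigma.
\]
For a probability measure $\sigma$, let $\sigma'$ be its image under a Borel nearest point map onto $S$. Then
\[
J(\sigma)-J(\nu)=\tfrac12K[\sigma-\nu]+2\int\omega(\dist(\cdot,S))\rd\sigma\ge\tfrac12K[\sigma'-\nu]\ge0.
\]

{\bf STEP 3}: Generating the field by two atoms.
Take an even, continuous, compactly supported $W$ such that $W=K$ on $[0,3]$, $W=0$ on $[17,22]$, $W(10+x)=F(x)$ for $x\in[-1,2]$, and $W(30+x)=2\omega(|x|)$ for $|x|\le1$. It is infinitesimal-concave by STEP 1. Let $\rho=\frac13(\delta_0+\nu(\cdot-10)+\delta_{30})$. If $d_\infty(\rho,\rho')<1/2$, then $\rho'=\frac13(\sigma_0+\sigma(\cdot-10)+\sigma_1(\cdot-30))$, with probability measures $\sigma_0,\sigma_1$ on $[-\frac12,\frac12]$ and $\sigma$ on $[-\frac12,\frac32]$. Setting $I=\iint\omega(|x-z|)\rd\sigma_0(x)\rd\sigma_1(z)$, we have
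\[
9E[\rho']=\tfrac12K[\sigma_0]+\tfrac12K[\sigma_1]+2I+\int J(\sigma(\cdot+x))\rd\sigma_0(x).
\]
Subadditivity gives $K[\sigma_i]\ge K(0)-2I$ for $i=0,1$. Therefore $9E[\rho']\ge K(0)+J(\nu)=9E[\rho]$.
\end{proof}

This potential is not repulsive-attractive. Its role is to show that the hypothesis of \cite[Theorem 7.1]{CS} must be strengthened in order to obtain singular minimizers.

\section{Uniform concavity and the dimension of local minimizers}

In this section $W$ is radial and $C^1$ away from the origin, with $W(0)=\lim_{x\to0}W(x)$. Fix $1\le n\le d$, $\gamma<n$ and $A>0$, and let $B$ be the unit ball of $\R^n$.

\begin{definition}\label{def_unif}
$W$ is \emph{$(n,\gamma,A)$-concave with size $r$} if there are a positive multiple $U$ of $W(r\,\cdot)-W(re_1)$ and a mean-zero function $f:B\to[-1,1]$ such that
\[
U[f]\le-1,\qquad|\nabla U(x)|\le A|x|^{-\gamma-1}\quad\text{for }0<|x|\le4.
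\]
\end{definition}

If $\gamma<0$, such a potential is finite and continuous.

\begin{theorem}\label{thm_unif}
Let $W$ be $(n,\gamma,A)$-concave with sizes $r_k\downarrow0$, and let $\rho$ be a local minimizer.
\begin{enumerate}
\item $\rho$ has no $n$-rectifiable part.
\item Assume $r_{k+1}\ge\lambda r_k$ with $0<\lambda\le1/2$. There is $c=c(d,n,\gamma,A)>0$ such that, for every $n$-dimensional $C^1$ submanifold $M$,
\[
\udim(\rho|_M)\le n-\frac{c}{\ln(1/\lambda)}.
\]
If $\gamma<0$, the same bound holds for $\dim_H(M\cap\supp\rho)$.
\item If in addition $n=d$ and $\gamma<0$, then this bound holds for the upper box dimension of every compact subset of $\supp\rho$.
\end{enumerate}
\end{theorem}

The idea is that a measure of almost full dimension looks like Lebesgue measure in a suitable small ball, as in the theory of microsets \cite{Fur}. The next lemma transfers the negative direction $f$ to such a measure. Fix $\max\{\gamma,0\}<\gamma'<s_0<n$.

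\begin{lemma}\label{lem_stab}
There is $\epsilon\in(0,1/2)$ with the following property. Let $U,f$ be as in Definition \ref{def_unif}, and let $\Phi:B\to\R^d$ satisfy
\begin{equation}\label{bilip}
|x-y|\le|\Phi(x)-\Phi(y)|\le(1+\epsilon)|x-y|.
\end{equation}
Let $\nu$ be a measure on $B$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu(B)\ge(1-\epsilon)|B|$;
\item for some $t\in(0,\epsilon]$, $\nu(B(x,t))\le(1+\epsilon)|B|t^n$ for all $x\in\R^n$;
\item $\nu(B(x,t))\le2^{n+1}|B|t^{s_0}$ for all $x\in\R^n$ and $0<t\le1$.
\end{enumerate}
Then there is a bounded function $g$ with $\int g\rd\nu=0$ and $U[\Phi_\#(g\nu)]<0$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $U_j,f_j,\Phi_j,\nu_j$ with $\epsilon_j\to0$. By (b), any weak limit of $\nu_j$ is bounded by Lebesgue measure on $B$, and by (a) it is equal to it. Along a subsequence, $f_j\to f$ weakly-$*$ and $U_j\to U$ locally uniformly on $0<|x|\le4$.

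We have $|U_j(x)|\le C|x|^{-\gamma'}$. By (c), the pairs with $|x-y|<\delta$ contribute $O(\delta^{s_0-\gamma'})$ to each of the energies below, uniformly in $j$. Hence $U[f]=\lim U_j[f_j]\le-1$. Approximating $f$, we find a continuous mean-zero function $g$ on $B$ with $U[g]<0$. The functions $g_j=g-\nu_j(B)^{-1}\int g\rd\nu_j$ converge uniformly to $g$. By radial symmetry, $U_j(\Phi_j(x)-\Phi_j(y))\to U(x-y)$ uniformly for $|x-y|\ge\delta$. Thus $U_j[(\Phi_j)_\#(g_j\nu_j)]\to U[g]<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_unif}]
A $C^1$ submanifold is covered by countably many graphs of $\epsilon$-Lipschitz functions over $n$-planes. It suffices to consider one of them, parametrized by a map $\Phi:\R^n\to\R^d$ satisfying \eqref{bilip}. Call a measure $\nu$ on $\R^n$ \emph{admissible} if $\Phi_\#\nu\le C\rho$ for some $C$, or if $\gamma<0$ and $\Phi_\#\nu$ is supported in $\supp\rho$. Fix $k_0$ with $4r_{k_0}<\epsilon_0$. Lemmas \ref{lem_var}(i) and \ref{lem_stab} show the following:
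\begin{itemize}
\item[$(*)$] If an admissible measure is restricted to a ball of radius $r_k$, $k\ge k_0$, and this ball is rescaled to $B$, then no multiple of the resulting measure satisfies (a)--(c).
\end{itemize}

{\bf STEP 1}: Proof of (i). If (i) fails, then Lebesgue measure on some set of positive measure in $\R^n$ is admissible. Small balls centered at a density point of this set contradict $(*)$.

{\bf STEP 2}: Proof of (ii). Let $\eta=c/\ln(1/\lambda)$ and $s=n-\eta$. We choose $c$ so small that $s\ge s_0$ and $(\lambda\epsilon)^{-\eta}\le1+\epsilon$ for all $\lambda\le1/2$. If (ii) fails, there is an admissible $s$-Frostman measure $\nu$. The quantity
\[
\sup\{r_k^{-s}\nu(B(x,r_k)):x\in\R^n,\ k\ge k_0\}
\]
is finite and positive. Choose a ball $B(x,r_k)$ which attains it up to the factor $1-\epsilon$. After restricting to this ball, rescaling and normalizing, we obtain a measure, again called $\nu$, which satisfies (a) and
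\[
\nu(B(y,t'))\le|B|t'^{\,s}\qquad\text{for all }y\in\R^n,\ t'\in T:=\{r_j/r_k:j\ge k\}.
\]
The set $T$ meets $[\lambda t,t]$ for every $t\in(0,1]$. Taking $t=\epsilon$ gives (b). For general $t$, take $t'\in T\cap[\lambda t,t]$. By Fubini's theorem,
\[
\nu(B(x,t))\le\frac1{|B|t'^{\,n}}\int_{B(x,2t)}\nu(B(y,t'))\rd y\le2^n|B|t^nt'^{\,-\eta}\le2^n\lambda^{-\eta}|B|t^s.
\]
This gives (c) and contradicts $(*)$.

{\bf STEP 3}: Proof of (iii). Since $\gamma<0$, the functions $U$ have a common modulus of continuity. Hence there is $\epsilon_1\in(0,1/4)$ such that every ball of radius $r_k$, $k\ge k_0$, contains a point at distance at least $\epsilon_1r_k$ from $\supp\rho$. Indeed, otherwise we could move the rescaled $f$ onto $\supp\rho$ by a nearest point map and keep its energy negative, against Lemma \ref{lem_var}(i).

Let $K\subseteq\supp\rho$ be compact, and let $K_\delta$ be its $\delta$-neighborhood. Take a maximal $4r_k$-separated set $\{x_i\}$ in $K$. The balls $B(x_i,2r_k)$ do not overlap, each contains a ball of radius $\epsilon_1r_k/2$ essentially disjoint from $K_{\epsilon_1r_k/2}$, and the balls $B(x_i,6r_k)$ cover $K_{2r_k}$. Thus $|K_{\epsilon_1r_k/2}|\le(1-c_1)|K_{2r_k}|$ with $c_1=(\epsilon_1/12)^d$. Choosing $2r_k\in[\lambda\delta,\delta]$, we get $|K_{\epsilon_1\lambda\delta/4}|\le(1-c_1)|K_\delta|$ for small $\delta$. Iteration gives $|K_\delta|\le C\delta^{c/\ln(1/\lambda)}$, after decreasing $c$.
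\end{proof}

\section{Fractal behavior for hierarchical potentials}

From now on $2\le\alpha<d+2$, and we write
\[
b=\alpha-d,\qquad\beta=2-b\in(0,d],\qquad a_0=\frac{2^{1-\alpha/2}}{(2\pi)^{d/2}\Gamma(\alpha/2)},\qquad a=2^{\beta/2-1}\Gamma(\beta/2)\,a_0.
\]
The Riesz kernel in \eqref{WG} is $R(x)=-a|x|^b/b$, or $-a\ln|x|$ if $b=0$. It is superharmonic, and $-\Delta R=a(\alpha-2)|x|^{-\beta}$ for $\alpha>2$. The value $W(0)$ is understood as a limit.

Let $g(p)=\Gamma(p)(e/p)^p$ for $p>0$, and $g(p)=\infty$ for $p\le0$. On $(0,\infty)$ this function is strictly decreasing, because $\Gamma'(p)/\Gamma(p)<\ln p$. Define
\begin{equation}\label{kappa}
\kappa_n=\frac{a_0}2\,g\Big(\frac{n+b}2\Big),\qquad\kappa_*=\frac{a_0}2\,g\Big(\frac\beta2\Big).
\end{equation}
The numbers $\kappa_d$ and $\kappa_*$ are the constants $c(d,\alpha)$ and $C(d,\alpha)$ of \cite[Theorem 8.1]{CS}, and $\kappa_d<\kappa_*$ exactly when $\alpha>(d+2)/2$. The hypotheses of the next theorem are therefore those of \cite[Corollary 8.4]{CS}.

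\begin{theorem}\label{thm_main}
Let $W$ be given by \eqref{WG} with $\kappa_d<c_W<\kappa_*$. There are $\lambda_0,c,C>0$, depending only on $d,\alpha,c_W$, such that for $0<\lambda\le\lambda_0$ every local minimizer $\rho$ is compactly supported, is singular, and satisfies \eqref{dims}. If $\alpha>d$, then the Hausdorff and box dimensions of $\supp\rho$ obey the same bounds. Moreover:
\begin{enumerate}
\item If $\alpha<3$, then all these dimensions lie in $(d-1,d)$.
\item If $c_W>\kappa_n$ for $n=\min\{d,\lfloor\beta\rfloor+1\}$, then $\rho$ has no rectifiable part. This condition is automatic when $\alpha\le3$.
\item If $d=1$, or if $\alpha\ge d+1$ and $c_W>50(d+2)^3a_0$, then $\supp\rho$ is a Cantor set of positive dimension.
\end{enumerate}
\end{theorem}

The range in (ii) is nonempty whenever $\alpha\ge d$ and $\alpha\ge2$. The range in (iii) is nonempty in every dimension, since $\kappa_*/a_0\to\infty$ as $\alpha\to d+2$.

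\subsection{General profiles}

Most of the proof does not use the Gaussian. Let $\psi$ be a radial Schwartz function, put $\psi_k=\lambda^{kb}\psi(\cdot/\lambda^k)$, and consider
\begin{equation}\label{Wpsi}
W=R+\frac{|x|^2}2-\sum_{k\ge1}\psi_k.
\end{equation}
We use a repulsion condition and a family of concavity conditions:
\begin{itemize}[leftmargin=1.3cm]
\item[\textbf{(R)}] $(R-\psi)'(r)<0$ for all $r>0$.
\item[\textbf{(C$_n$)}] $n>-b$, and $(R-\psi)[f]<0$ for some bounded, compactly supported, mean-zero $f$ on $\R^n$.
\end{itemize}

\begin{proposition}\label{prop_psi}
Assume \textup{\textbf{(R)}} and \textup{\textbf{(C$_d$)}}. There are $\lambda_0,c,C>0$, depending only on $d,\alpha,\psi$, such that for $\lambda\le\lambda_0$ every local minimizer $\rho$ for \eqref{Wpsi} is compactly supported, is $s$-Frostman with $s=\beta-C/\ln(1/\lambda)>0$, and satisfies \eqref{dims}. If $b>0$, the upper bound holds for the upper box dimension of $\supp\rho$. If $n\le\beta$ or if \textup{\textbf{(C$_n$)}} holds, then $\rho$ has no $n$-rectifiable part.
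\end{proposition}

\begin{proof}
{\bf STEP 1}: Size of the force.
The function $h(r)=r^{1-b}\psi'(r)$ satisfies $|h(r)|\le C\min\{r^\beta,r^{-1}\}$, and \textbf{(R)} gives $\inf(a+h)>0$. For any $J\subseteq\mathbb Z$,
\[
-\Big(R-\sum_{j\in J}\psi_j\Big)'(r)=r^{b-1}\Big(a+\sum_{j\in J}h(r/\lambda^j)\Big).
\]
At most one of the numbers $r/\lambda^j$ lies in $[\lambda^{1/2},\lambda^{-1/2})$. The others contribute $O(\lambda^{\beta/2}+\lambda^{1/2})$ to the last sum. For small $\lambda$ we conclude that
\begin{equation}\label{force}
cr^{b-1}\le-\Big(R-\sum_{j\in J}\psi_j\Big)'(r)\le Cr^{b-1}.
\end{equation}
In particular $W$ satisfies our standing assumptions. A probability measure of finite energy has a finite second moment, and $\iint|R(x-y)|\rd\rho\rd\rho<\infty$.

Apply Lemma \ref{lem_var}(ii) to the uniform densities on $B(\pm\delta e_i,\delta)$, with $\delta<\epsilon_0/2$. By \eqref{force} we get $0\le\pm\delta x_i+C_\rho\langle x\rangle^{\max\{b-1,0\}}$ for $\rho$-a.e.\ $x$. Since $b<2$, the support of $\rho$ is bounded.

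{\bf STEP 2}: Upper bounds.
Assume \textbf{(C$_n$)}, with $f$ supported in $B(0,D)$. Up to an additive constant, $\lambda^{-kb}W(\lambda^k\cdot)=R-\psi+\mathcal E_k$, where $\mathcal E_k(1)=0$ and
\[
\mathcal E_k'(r)=r^{b-1}\Big(\lambda^{k\beta}r^\beta-\sum_{j\ge1,\,j\ne k}h(\lambda^{k-j}r)\Big).
\]
For $0<r\le4D$ the bracket is uniformly bounded. As $\lambda\to0$ it tends to zero locally uniformly in $r>0$, and uniformly in $k\ge1$. Since $n>-b$, dominated convergence gives $\sup_k|\mathcal E_k[f]|\to0$. Hence, for small $\lambda$, $W$ is $(n,-b,A)$-concave with the sizes $D\lambda^k$, where $A$ does not depend on $\lambda$ or $k$. Theorem \ref{thm_unif} gives the upper bounds and excludes $n$-rectifiable parts.

{\bf STEP 3}: A mean value inequality.
Let $\phi_t$ be the uniform probability density on $B(0,t)$, and put $\Psi=\sum_{j\ge0}\psi_j$ and $U=R-\Psi$. By \eqref{force}, $U$ is radially decreasing. Uniformly in small $\lambda$, we have $\|\Psi\|_{L^1}\le C$ and $|\Psi(y)|\le C|y|^{-d-1}$ for $|y|\ge1$. Fix $\delta\in(0,1/2)$ with $c_1:=R(\delta)-(R*\phi_1)(0)>0$. We claim that, for $L\ge2/\delta$,
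\begin{equation}\label{mean}
(U-U*\phi_L)(y)\ge c_1L^b\chi_{B(0,\delta L)}(y)-CL^{-d}\langle y/L\rangle^{-d-1},
\end{equation}
with $C$ independent of $L$ and $\lambda$. If $|y|\le\delta L$, use
\[
U(y)\ge U(\delta L)\ge R(\delta L)-CL^{-d},\qquad(U*\phi_L)(y)\le(R*\phi_L)(0)+CL^{-d},
\]
together with $R(\delta L)-(R*\phi_L)(0)=c_1L^b$. If $|y|>\delta L$, then $R\ge R*\phi_L$ by superharmonicity, while $|\Psi|$ and $|\Psi*\phi_L|$ are bounded by $CL^{-d}\langle y/L\rangle^{-d-1}$.

{\bf STEP 4}: The Frostman bound.
Let $m_k=\sup_z\rho(B(z,\delta L\lambda^k/2))$ and $u_k=\lambda^{-k\beta}m_k$. Covering $\R^d$ by balls gives
\[
\int\langle(x-y)/t\rangle^{-d-1}\rd\rho(y)\le Cm_k\qquad\text{for }t\le L\lambda^k.
\]
Taylor's formula gives
\begin{equation}\label{taylor}
|\psi_j-\psi_j*\phi_t|(y)\le Ct^2\lambda^{-j\beta}\langle y/\lambda^j\rangle^{-d-1}\qquad\text{for }t\le\lambda^j.
\end{equation}
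Assume $L\lambda\le1$, and take $k$ so large that $t=L\lambda^k<\epsilon_0$. Up to a constant,
\[
W=\lambda^{kb}U(\cdot/\lambda^k)+\frac{|x|^2}2-\sum_{1\le j<k}\psi_j.
\]
Lemma \ref{lem_var}(ii), \eqref{mean} and \eqref{taylor} yield, for $\rho$-a.e.\ $x$,
\[
\lambda^{kb}\Big(c_1L^b\rho(B(x,\delta L\lambda^k))-CL^{-d}m_k\Big)\le CL^2\lambda^{2k}\Big(1+\sum_{1\le j<k}u_j\Big).
\]
Every ball of radius $\delta L\lambda^k/2$ with positive mass is contained in $B(x,\delta L\lambda^k)$ for such an $x$. We may therefore replace $\rho(B(x,\delta L\lambda^k))$ by $m_k$. Since $b+d>0$, we can fix $L$, independently of $\lambda$, so that the second term on the left is absorbed. Then $u_k\le C_1(1+\sum_{j<k}u_j)$ for large $k$, and so $u_k\le C_\rho(1+C_1)^k$. This says that $m_k\le C_\rho\lambda^{ks}$ with $s=\beta-\ln(1+C_1)/\ln(1/\lambda)$. Thus $\rho$ is $s$-Frostman. For small $\lambda$ this also excludes $n$-rectifiable parts with $n<\beta$.

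{\bf STEP 5}: The case $n=\beta$.
If $n=d$, use STEP 2. Let $n<d$, so that $\alpha>2$, and suppose that $\rho$ has an $n$-rectifiable part. By differentiation of measures, there is a point $x$ where $r^{-n}\rho(B(x,r))\to\Theta\in(0,\infty)$ and where Lemma \ref{lem_var}(ii) holds for all $\phi_t$ with $t=\lambda^k$, $k$ large. The function $R-R*\phi_t$ is nonnegative, and it is at least $ct^2|y|^{-n}$ for $|y|\ge2t$. Hence
\[
\int(R-R*\phi_t)(x-y)\rd\rho(y)\ge c\,\Theta\,t^2k\ln(1/\lambda)\qquad\text{for large }k.
\]
By \eqref{taylor}, the terms $\psi_j$ with $j\le k$ contribute at most $t^2(C\Theta k+o(k))$ to $|V-V*\phi_t|(x)$. For $j>k$ we use
\[
|\psi_j(y)|\le C\lambda^{jb}\langle y/\lambda^j\rangle^{-d-1},\qquad|\psi_j*\phi_t|(y)\le C\lambda^{j\alpha}t^{-d}\langle y/t\rangle^{-d-1}.
\]
These terms and the quadratic one contribute $O(t^2)$. Letting $k\to\infty$ we get $c\ln(1/\lambda)\le C$, with constants depending only on $d,\alpha,\psi$. This is false for small $\lambda$.
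\end{proof}

\subsection{The Gaussian profile}

Differentiation in $|x|$ shows that $R(x)-R(e_1)=a_0\int_0^\infty t^{b-1}(G_t(x)-G_t(e_1))\rd t$. For each $x$ the integrand has a fixed sign. Therefore
\begin{equation}\label{rep}
R[\mu]=a_0\int_0^\infty t^{b-1}G_t[\mu]\rd t\qquad\text{if }\int\rd\mu=0\text{ and }\iint|R(x-y)|\rd|\mu|\rd|\mu|<\infty.
\end{equation}
The thresholds \eqref{kappa} come from the functions
\[
F_L^p(y)=\int_{1/L}^Lt^{2p-1}e^{(1-t^2)y^2/2}\rd t,\qquad y\ge0.
\]
They increase with $L$ to $F^p_\infty(y)=2^{p-1}\Gamma(p)y^{-2p}e^{y^2/2}$ if $p>0$, and to $\infty$ if $p\le0$. The minimum of $F_\infty^p$ is $g(p)/2$. Since $F_2^p(y)\to\infty$ as $y\to\infty$, Dini's argument on a compact interval gives
\begin{equation}\label{dini}
\lim_{L\to\infty}\inf_{y\ge0}F_L^p(y)=g(p)/2.
\end{equation}

\begin{lemma}\label{lem_thr}
For $\psi=c_WG_1$, condition \textup{\textbf{(R)}} holds if $c_W<\kappa_*$, and \textup{\textbf{(C$_n$)}} holds if $c_W>\kappa_n$.
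\end{lemma}

\begin{proof}
The first claim follows from $-(R-\psi)'(r)=re^{-r^2/2}\big(a_0F_\infty^{\beta/2}(r)-c_W\big)$. For the second we use wave packets, as in \cite[Lemma 7.3]{CS}. With $p=(n+b)/2>0$, \eqref{rep} gives, for smooth compactly supported mean-zero $f$ on $\R^n$,
\[
(R-\psi)[f]=(2\pi)^{-n/2}\int_{\R^n}\big(a_0F_\infty^p(|\xi|)-c_W\big)e^{-|\xi|^2/2}|\hat f(\xi)|^2\rd\xi.
\]
If $c_W>\kappa_n$, the multiplier is negative near some $\pm\xi_0\ne0$. After multiplication by $|\xi|^4$ it is locally integrable and has polynomial growth. Take $f=\Delta\big(\varphi(x/D)\cos(\xi_0\cdot x)\big)$ with $0\ne\varphi\in C_c^\infty(\R^n)$. As $D\to\infty$, $\hat f$ concentrates at $\pm\xi_0$ with rapidly decaying tails, and the integral becomes negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Everything except (iii) follows from Proposition \ref{prop_psi} and Lemma \ref{lem_thr}, because $\kappa_n$ decreases with $n$, and $\beta>d-1$ when $\alpha<3$.

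For (iii), the Frostman bound shows that $\supp\rho$ has positive dimension and no isolated points. If $d=1$, then $b\ge1$ and $\supp\rho$ has dimension less than one, so it is totally disconnected.

In the other case, suppose that $\supp\rho$ contains a connected set with more than one point. For large $k$ this set contains points $x_0,\dots,x_{d+1}$ with $|x_j-x_0|=3j\lambda^k$. Choose $\mu=\sum_jq_j\delta_{x_j}$ with $\sum q_j=0$, $\sum q_jx_j=0$ and $\sum q_j^2=1$. Let $\tilde\mu$ be its image under $x\mapsto x/\lambda^k$. The quadratic term of $W$ does not contribute to $W[\mu]$, and each Gaussian is positive definite. Thus
\[
W[\mu]\le\lambda^{kb}\big(R[\tilde\mu]-c_WG_1[\tilde\mu]\big).
\]
The $i$th and $j$th atoms of $\tilde\mu$ are at distance at least $3|i-j|$, so $G_1[\tilde\mu]\ge1-2\sum_{m\ge1}e^{-9m^2/2}>0.97$. They are at distance at most $D=6(d+1)$. The vanishing moments and $0\le e^{-u}-1+u\le u^2/2$ give $G_t[\tilde\mu]\le(d+2)\min\{1,(D/t)^4\}$. By \eqref{rep} and $1\le b<2$,
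\[
R[\tilde\mu]\le a_0(d+2)D^b\frac{4}{b(4-b)}\le48(d+2)^3a_0.
\]
Hence $W[\mu]<0$, contradicting Lemma \ref{lem_var}(i).
\end{proof}

\begin{remark}
For $\alpha=2$, \eqref{dims} shows that the order $1/\ln(1/\lambda)$ in Theorem \ref{thm_unif}(ii) cannot be improved.

If $\alpha>d$ and $c_W>\kappa_d$, then $\supp\rho$ has Hausdorff dimension less than $d$ for \emph{every} $\lambda\in(0,1)$. Indeed, on mean-zero functions the quadratic term and all Gaussian terms have nonpositive energy. So $\mathcal E_k[f]\le0$ in STEP 2, and no smallness is needed.
\end{remark}

\subsection{A step profile}

In Theorem \ref{thm_main}, the condition $\alpha<3$ forces $d\le3$. A different profile removes this restriction. Let $\varphi$ be smooth and radially nonincreasing, with $\varphi(r)=1$ for $r\le1$ and $\varphi(r)=0$ for $r\ge2$.

\begin{corollary}\label{cor_step}
Let $d\ge1$ and $2\le\alpha<d+2$. Take $\psi=-c_W\varphi$ in \eqref{Wpsi}, with $c_W$ large and then $\lambda$ small. Then $W$ is repulsive-attractive, and every local minimizer satisfies \eqref{dims} and has no rectifiable part. Its dimensions lie in $(d-1,d)$ if $\alpha<3$, and its support is a Cantor set if $\alpha>d$.
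\end{corollary}

\begin{proof}
The perturbation only adds repulsion at distances up to $2\lambda$. Hence \textbf{(R)} holds and $W'$ changes sign once. We have $\varphi[\delta_{-e_1}-2\delta_0+\delta_{e_1}]=-2$. Mollifying this measure in $\R^n$, we see that \textbf{(C$_n$)} holds for all $n>-b$ if $c_W$ is large. By Proposition \ref{prop_psi}, it only remains to prove total disconnectedness when $b>0$.

For small $\lambda$ and large $k$,
\[
W(0)-W(x)\le(a/b+1)\lambda^{kb}\ \text{ if }|x|\le\lambda^k,\qquad W(0)-W(x)\ge c_W\lambda^{kb}\ \text{ if }2\lambda^k\le|x|\le3\lambda^k.
\]
Lemma \ref{lem_var}(i), applied to three points, shows that $\sqrt{W(0)-W(x-y)}$ satisfies the triangle inequality on small subsets of $\supp\rho$, as observed in \cite{CFP}. Suppose that $\supp\rho$ contains a nontrivial connected set. For large $k$ it contains a chain $x_0,\dots,x_N$ with steps at most $\lambda^k$ and $|x_N-x_0|\ge2\lambda^k$. A shortest such chain stays in $B(x_0,3\lambda^k)$, and its points of even index are $\lambda^k$-separated. Thus $N\le N(d)$. The triangle inequality gives $c_W\le N(d)^2(a/b+1)$, which is false for large $c_W$.
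\end{proof}

\section{Spheres as global minimizers}

We return to \eqref{WG}. For $c_W=0$ and $\alpha\ge4$, the minimizer is the uniform measure on a sphere \cite{FM}. When $\alpha>4$, it survives the perturbation as long as the potential is convex along hyperplanes.

\begin{theorem}\label{thm_sphere}
Let $4<\alpha<d+2$ and $0<c_W<\kappa_*$, and let $\lambda$ be sufficiently small.
\begin{enumerate}
\item If $c_W<\kappa_{d-1}$, then the global minimizer for \eqref{WG} is unique up to translation, and it is the uniform probability measure on a sphere.
\item If $c_W>\kappa_{d-1}$, then no local minimizer has a $(d-1)$-rectifiable part.
\end{enumerate}
\end{theorem}

Since $\kappa_d<\kappa_{d-1}$, case (i) occurs within the range of \cite[Corollary 8.4]{CS} for every $\alpha>\max\{4,(d+2)/2\}$. Part (ii) follows from Proposition \ref{prop_psi} and Lemma \ref{lem_thr}. To prove (i), we balance each Gaussian against the neighboring scales in \eqref{rep}.

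Fix $\kappa'\in(c_W,\kappa_{d-1})$ and $p=(d-1+b)/2$. We have $c_W<\kappa_*<\frac{a_0}2g(-b/2)$. By \eqref{dini}, we can choose $L\ge2$ such that $a_0\inf F_L^p>\kappa'$ and $a_0\inf F_L^{-b/2}>c_W$. Define
\[
H=a_0\int_{1/L}^Lt^{b-1}G_t\rd t,\qquad w=H-c_WG_1.
\]
The substitution $t\mapsto1/t$ gives
\begin{equation}\label{wpos}
w(x)=\big(a_0F_L^{-b/2}(|x|)-c_W\big)G_1(x)\ge0.
\end{equation}

\begin{lemma}\label{lem_on}
If $\ell$ is sufficiently large, then $H[\mu]\ge\kappa'G_1[\mu]$ for every finite signed measure $\mu$ on $\partial B(0,\ell)$.
\end{lemma}

\begin{proof}
By the Funk--Hecke formula, $G_t$ acts on spherical harmonics of degree $j$ as multiplication by
\[
\Lambda_t(j)=(2\pi t^2)^{\frac{d-1}2}\sqrt{2\pi z}\,e^{-z}I_m(z),\qquad z=\ell^2/t^2,\quad m=j+d/2-1,
\]
where $I_m$ is the modified Bessel function. We must show that $a_0\int_{1/L}^Lt^{b-1}\Lambda_t(j)/\Lambda_1(j)\rd t\ge\kappa'$ for all $j$.

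Schl\"afli's formula \cite[\S6.22]{Wat} gives $I_m(z)=\frac1\pi\int_0^\pi e^{z\cos\theta}\cos m\theta\rd\theta+O(e^{-z})$, uniformly in $m\ge0$. Substituting $\theta=u/\sqrt z$, we see that $\sqrt{2\pi z}\,e^{-z}I_m(z)-e^{-m^2/2z}\to0$ uniformly in $m$ as $z\to\infty$. With $\xi=m/\ell$, it follows that
\begin{equation}\label{ratio}
\frac{\Lambda_t(j)}{\Lambda_1(j)}=t^{d-1}e^{(1-t^2)\xi^2/2}+o(1)\qquad\text{as }\ell\to\infty,
\end{equation}
uniformly for bounded $\xi$ and $t\in[1/L,L]$.

Choose $\xi_1\ge1$ so large that $a_0\int_{1/2}^1t^{2p-1}e^{(1-t^2)\xi_1^2/2}\rd t>\kappa'$. For $\xi\le\xi_1+1$, the desired inequality follows from \eqref{ratio} and the choice of $L$. For $\xi\in[\xi_1,\xi_1+1]$, the integral over $[1/2,1]$ alone suffices. It therefore suffices for all larger $\xi$ too, provided that $\Lambda_t(j)/\Lambda_1(j)$ increases with $j$ when $t<1$. This holds because $I_{m'}/I_m$ increases with $z$ for $m'>m>0$. Indeed, Bessel's equation gives
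\[
z(I_{m'}'I_m-I_m'I_{m'})(z)=(m'^2-m^2)\int_0^zI_m(u)I_{m'}(u)\frac{\rd u}u>0.\qedhere
\]
\end{proof}

The next lemma allows the mass to leave the sphere. No bound on the concentration of $\nu$ is assumed.

\begin{lemma}\label{lem_off}
There is $C>0$ with the following property. If $\ell$ is sufficiently large, $\sigma$ is the surface measure of $\partial B(0,\ell)$ and $\nu$ is a finite nonnegative measure on $\R^d$, then
\[
w[\nu-\sigma]\ge-C\int h^2\rd\nu,\qquad h(x):=\big||x|-\ell\big|.
\]
\end{lemma}

\begin{proof}
Let $\eta\in(0,1)$ be chosen below, and let $\nu_1$ be the restriction of $\nu$ to $\{h\le\eta\}$. The function $w*\sigma$ is bounded independently of $\ell$. Hence \eqref{wpos} gives
\begin{equation}\label{far}
w[\nu-\sigma]\ge w[\nu_1-\sigma]-2\int w*\sigma\rd(\nu-\nu_1)\ge w[\nu_1-\sigma]-C\eta^{-2}\int h^2\rd\nu.
\end{equation}
Let $P$ be the radial projection onto the sphere. Write $\nu_1-\sigma=\mu+\zeta$, with $\mu=P_\#\nu_1-\sigma$ and $\zeta=\nu_1-P_\#\nu_1$. The forms $H$ and $G_1$ are positive semidefinite, and $\kappa'>c_W$. The Cauchy--Schwarz inequality and Lemma \ref{lem_on} give
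\begin{equation}\label{near}
w[\nu_1-\sigma]\ge c\,G_1[\mu]-C\sup_{1/L\le t\le L}G_t[\zeta].
\end{equation}

Partition $\R^d$ into unit cubes $Q$, and put $m_Q=\nu_1(P^{-1}Q)$ and $u_Q=\int_{P^{-1}Q}h\rd\nu_1$. The energy $G_t[\zeta]$ is the integral of a mixed second difference of $G_t$. Thus, for $t\in[1/L,L]$,
\[
G_t[\zeta]\le C\iint h(x)h(y)e^{-|Px-Py|}\rd\nu_1(x)\rd\nu_1(y)\le C\sum_Qu_Q^2.
\]
Let $C_0$ be a bound for $e^{-|\cdot|^2}*\sigma$, independent of $\ell$, and put $m_*=2e^dC_0$. If $m_Q\le m_*$, then $u_Q^2\le m_*\int_{P^{-1}Q}h^2\rd\nu_1$. If $m_Q>m_*$, then $u_Q^2\le\eta^2m_Q^2$, and $e^{-|\cdot|^2}*\mu\ge e^{-d}m_Q/2$ on $Q$. Since $\|e^{-|\cdot|^2}*\mu\|_{L^2}^2=(\pi/2)^{d/2}G_1[\mu]$, we obtain
\[
\sum_Qu_Q^2\le m_*\int h^2\rd\nu+C\eta^2G_1[\mu].
\]
For small $\eta$ the last term is absorbed in \eqref{near}, and \eqref{far} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sphere}\textup{(i)}]
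Let $\sigma_\ell$ be the uniform probability measure on $\partial B(0,\ell)$, and let $W_0=R+|x|^2/2$.

{\bf STEP 1}: The potential of the sphere.
Since $\alpha>4$, we have $\beta<d-2$. Hence $u=(-\Delta R)*\sigma_1$ is continuous, radial and strictly superharmonic, so it is strictly decreasing. Put $v(s)=s^{-d}\int_0^su(t)t^{d-1}\rd t$. Then $v'(s)=(u(s)-d\,v(s))/s<0$, and
\[
(W_0*\sigma_\ell)'(r)=r\big(1-\ell^{-\beta}v(r/\ell)\big).
\]
For $\ell_0=v(1)^{1/\beta}$, the function $r\mapsto(W_0*\sigma_{\ell_0})(r)$ has a unique minimum at $r=\ell_0$, with positive second derivative.

Let $V_\ell=W*\sigma_\ell$. For $\ell$ near $\ell_0$ we have $\|G_t*\sigma_\ell\|_{C^2}\le Ct^{d-3}$ when $t\le1$. Therefore
\[
\|V_\ell-W_0*\sigma_\ell\|_{C^2(\R^d)}\le C\sum_{k\ge1}\lambda^{k(\alpha-3)}\le C\lambda^{\alpha-3}.
\]
By the intermediate value theorem, there is $\ell=\ell(\lambda)\to\ell_0$ with $V_\ell'(\ell)=0$. As $\lambda\to0$, $V_\ell$ converges to $W_0*\sigma_{\ell_0}$ locally uniformly, and in $C^2$ near $r=\ell_0$. Also $V_\ell(r)\ge r^2/4-C$. It follows that
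\begin{equation}\label{well}
V_\ell(x)-V_\ell(\ell)\ge c\,(|x|-\ell)^2\qquad\text{for all }x\in\R^d,
\end{equation}
with $c>0$ independent of small $\lambda$.

{\bf STEP 2}: Comparison.
Let $\rho$ be a probability measure of finite energy. We may assume that its center of mass is zero. Put $\mu=\rho-\sigma_\ell$ and $I=\int(|x|-\ell)^2\rd\rho$. The quadratic term of $W$ does not contribute to $W[\mu]$, and by \eqref{force} we may use \eqref{rep}. If $\lambda<L^{-2}$, the intervals $[\lambda^k/L,L\lambda^k]$, $k\ge1$, are disjoint subsets of $(0,1)$. Hence
\[
W[\mu]\ge\sum_{k\ge1}\lambda^{kb}\,w(\cdot/\lambda^k)[\mu]+a_0\int_1^\infty t^{b-1}G_t[\mu]\rd t.
\]
Dilate $\mu$ by the factor $\lambda^{-k}$ and multiply it by the area $S_k\ge c\lambda^{-k(d-1)}$ of $\partial B(0,\ell/\lambda^k)$. Lemma \ref{lem_off} then gives
\[
w(\cdot/\lambda^k)[\mu]\ge-CS_k^{-1}\lambda^{-2k}I\ge-C\lambda^{k(d-3)}I.
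\]
Summing over $k$ and using \eqref{well}, we obtain
\[
E[\rho]-E[\sigma_\ell]=\int V_\ell\rd\mu+\frac12W[\mu]\ge(c-C\lambda^{\alpha-3})I+\frac{a_0}2\int_1^\infty t^{b-1}G_t[\mu]\rd t.
\]
For small $\lambda$, the right-hand side is positive unless $\rho=\sigma_\ell$.
\end{proof}

\end{document}
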